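\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title[Invariant chains]{Invariant chains and finite subgroups of the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
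Kresch and Tschinkel described the Brauer group of the quotient stack of a rational surface by a finite group in terms of the branch curves. When the action has a fixed point, this determines the first cohomology of the Picard module. We deduce their theorem from one short exact sequence of simplicial chain complexes. The proof does not use purity for stacks, resolution of singularities, or the Artin--Mumford sequence, and it does not require the action to be in standard form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X$ be a smooth projective rational surface over an algebraically closed field $k$ of characteristic zero, and let $G$ be a finite group acting faithfully on $X$. The group
\[
\rH^1(G,\Pic(X)),
\]
whose study goes back to Manin \cite{manin}, obstructs stable linearizability. To compute it from the definition one has to know how $G$ acts on $\Pic(X)$. The curves fixed by elements of $G$ are usually much easier to find.

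Bogomolov and Prokhorov \cite{BP} expressed this group through the genus of the fixed curve when $G$ has prime order. Shinder \cite{shinder} gave a topological proof, valid for cyclic $G$ when every nontrivial stabilizer is all of $G$. Arbitrary groups were treated by Kresch and Tschinkel \cite{KT}. Put $Y:=X/G$, and let $e_C$ be the ramification index of $X\to Y$ over an irreducible curve $C\subset Y$. They proved that residues give an exact sequence
\begin{equation}
\label{eqn:main}
0\to \Br([X/G])\to \bigoplus_{C\subset Y}\rH^1(k(C),\Q/\Z)[e_C]
\stackrel{r}{\lra}\bigoplus_{p\in Y(k)}\Q/\Z,
\end{equation}
once $X$ has been blown up to put the action in standard form. Here $[e]$ denotes $e$-torsion, and $r$ adds up local ramification over the branches through $p$. They also determined the image of $\rH^2(G,k^\times)$ in $\Br([X/G])$. When $G$ has a fixed point, the quotient by this image is $\rH^1(G,\Pic(X))$. Further computations, and extensions to higher dimension, are in \cite{PZ} and \cite{KTnr}.

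We give a short proof of these results, which works on any smooth projective model. Take $k=\bC$ and triangulate. Summing over $G$ gives the transfer, from chains on $Y$ to invariant chains on $X$. With coefficients in $\Q/\Z$ it is \emph{surjective}, so we have an exact sequence
\[
0\to \cK_\bullet\to \cC_\bullet(Y,\Q/\Z)\to \cC_\bullet(X,\Q/\Z)^G\to 0.
\]
By Poincar\'e duality, the second homology of the last complex is $\rH^2_G(X,\Q/\Z)$, and the first homology of $\cK_\bullet$ is $\ker(r)$. The connecting homomorphism is the residue map. Since $Y$ is simply connected, \eqref{eqn:main} follows.

Section~\ref{sect:gen} fixes notation and states the standard facts that we use. The sequence of chain complexes is studied in Section~\ref{sect:chains}. In Section~\ref{sect:brauer} we deduce the theorem of Kresch and Tschinkel (Theorem~\ref{thm:main}) and a formula for $\Br([X/G])$ in terms of Betti numbers. Section~\ref{sect:exam} contains examples, and Section~\ref{sect:comp} compares the argument with earlier ones.

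\section{Generalities}
\label{sect:gen}

We put $\Lambda:=\Q/\Z$ and fix an identification of $\Lambda$ with the roots of unity in $k$. Chains, homology and cohomology have coefficients in $\Lambda$, unless others are shown. A sign $\pm$ depends only on conventions, never on the curve or class at hand.

\subsection{The quotient surface}
\label{sect:quot}
Let $\pi\colon X\to Y$ be the quotient map. For an irreducible curve $C\subset Y$, let $\xi$ be the generic point of a curve over $C$, with decomposition group $D_\xi$ and inertia group $I_\xi$. Then
\[
e_C=|I_\xi|,\qquad \Gal(k(\xi)/k(C))=D_\xi/I_\xi .
\]
The group $I_\xi$ acts faithfully on the normal line at $\xi$. We let $t_\xi$ be the generator that acts by the root of unity $1/e_C\in \Lambda$.

We choose a nonempty reduced curve $B\subset Y$ such that $G$ acts freely over
\[
V:=Y\setminus B.
\]
Components with $e_C=1$ are allowed, so $B$ may be enlarged at will. Since $Y$ is normal, we can choose a finite set $S\subset B$ such that
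\begin{itemize}
\item $Y\setminus S$ and $B\setminus S$ are smooth, and
\item for each component $C$ of $B$, all points of $X$ over $C^\circ:=C\setminus S$ have stabilizer of order $e_C$.
\end{itemize}

\subsection{The Brauer group of the quotient stack}
By definition, $\Br([X/G])=\rH^2([X/G],\G_m)$. Since $\Br(X)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
\[
\rH^2(G,k^\times)\to \Br([X/G])\to \rH^1(G,\Pic(X))\to \rH^3(G,k^\times).
\]
The groups $\rH^2(G,k^\times)=\rH^2(G,\Lambda)$ and $\rH^1(G,\Pic(X))$ are finite, hence so is $\Br([X/G])$. Writing $\rH^i_G(X):=\rH^i([X/G],\Lambda)$, we therefore get from the Kummer sequence a surjection
\begin{equation}
\label{eqn:kummer}
\rH^2_G(X)\twoheadrightarrow \Br([X/G]).
\end{equation}

A fixed point gives a section of $[X/G]\to BG$, so that all differentials into the bottom row of the spectral sequence vanish. In that case we have an exact sequence
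\begin{equation}
\label{eqn:fixed}
0\to \rH^2(G,k^\times)\to \Br([X/G])\to \rH^1(G,\Pic(X))\to 0.
\end{equation}

\subsection{Residues}
\label{sect:res}
Consider the maps
\begin{equation}
\label{eqn:gysin}
\rH^2(V)\stackrel{\rho}{\lra}\bigoplus_{C\subset B}\rH^1(C^\circ)\stackrel{r}{\lra}\bigoplus_{p\in S}\Lambda .
\end{equation}
Here $\rho=(\rho_C)$ is the boundary map in the Gysin sequence of $B\setminus S$ in $Y\setminus S$. The $p$-component of $r$ is the sum of the Gysin boundary maps at the points over $p$ of the normalization of $B$. Under $\rH^2(V)\to \Br(k(Y))$ and $\rH^1(C^\circ)\subset \rH^1(k(C))$ these agree, up to sign, with the classical residue maps \cite[Sects.\ 1.4 and 2.3]{CTS}.

Let $R$ be the kernel of $r$ in \eqref{eqn:main}. A curve outside $B$ has $e_C=1$, and $B$ has a single branch at each point outside $S$. So the elements of $R$ are unramified outside $S$, and
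\begin{equation}
\label{eqn:R}
R=\Big\{(a_C)\in \bigoplus_{C\subset B}\rH^1(C^\circ)[e_C]\ \Big|\ r((a_C))=0\Big\}.
\end{equation}

\subsection{Passage to the complex numbers}
\label{sect:lef}
The groups $\rH^2_G(X)$, $\rH^2(V)$, $\rH^1(C^\circ)$, and the maps between them, are unchanged by an extension of algebraically closed base fields. Over $\bC$ they agree with their topological counterparts. See \cite[Cor.\ VI.4.3 and Thm.\ III.3.12]{milne}; the equivariant case follows by the Hochschild--Serre spectral sequence.

Our data are defined over a countable algebraically closed subfield of $k$. This embeds in $\bC$ so that $\lambda\in\Lambda$ goes to $e^{2\pi i\lambda}$. Thus statements about these groups and maps may be proved for $k=\bC$, in the classical topology.

\subsection{Triangulations and duality}
\label{sect:dual}
Let $k=\bC$. We triangulate $Y$ so that $S$ and the components of $B$ are subcomplexes \cite{hironaka}. The finite map $\pi$ is a covering over $V$ and over each $C^\circ$. So it is a trivial covering over each open simplex, and each sheet extends to the closed simplex. After a barycentric subdivision these lifts triangulate $X$. We orient the simplices of $Y$ and give their lifts the induced orientations. Then $G$ permutes the oriented simplices of $X$, and the orbits are the simplices of $Y$. We write $\cC_\bullet$ for simplicial chains.

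We use Poincar\'e--Lefschetz duality in its classical form, by dual cells (the dual blocks of \cite[\S\S 64, 65, 70]{munkres}).
\begin{itemize}
\item[(D1)] The cochain complex of the dual cell decomposition of $X$ is $\cC_{4-\bullet}(X)$.
\item[(D2)] The cells dual to the simplices of $Y$ not in $B$ form a deformation retract of $V$, with cochain complex $\cC_{4-\bullet}(Y,B)$. Thus $\rH^2(V)\cong \rH_2(Y,B)$. Likewise $\rH^1(C^\circ,M)\cong \rH_1(C,C\cap S;M)$, naturally in the abelian group $M$.
\item[(D3)] Duality takes the Gysin sequence of a closed complex submanifold to the long exact sequence of Borel--Moore homology \cite[Chap.\ IX]{iversen}. So \eqref{eqn:gysin} becomes, up to sign, the sequence of boundary maps
\[
\rH_2(Y,B)\to \rH_1(B,S)\to \rH_0(S).
\]
In particular, the kernel of $r$ in \eqref{eqn:gysin} is $\rH_1(B)$, and $\pm\rho$ is the boundary map $\rH_2(Y,B)\to \rH_1(B)$.
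\end{itemize}

\section{Invariant chains}
\label{sect:chains}

In this section $k=\bC$. The first lemma is a case of a theorem of Armstrong \cite{armstrong}; we include the argument.

\begin{lemm}
\label{lem:Y}
The space $Y$ is simply connected. Hence $\rH_1(Y)=0$, and $\rH_2(Y)=\rH_2(Y,\Z)\otimes\Lambda$ is divisible.
\end{lemm}

\begin{proof}
An edge loop in $Y$ lifts, edge by edge, to a path from a vertex $x$ to $gx$, for some $g\in G$. Since $\rH^i(X,\mathcal O_X)=0$ for $i>0$, the holomorphic Lefschetz number of $g$ is $1$, so $g$ has a fixed point. Let $\eta$ be a path from $x$ to this point. As $X$ is simply connected, the lift is homotopic, with fixed endpoints, to $\eta$ followed by the reverse of $g\eta$. The image of the latter path in $Y$ is null-homotopic. The second assertion follows by universal coefficients.
\end{proof}

For a simplex $\sigma$ of $Y$, let $\hat\sigma$ be the sum of its lifts, and $n_\sigma$ the order of the stabilizer of a lift. The invariant chains are
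\[
\cC_\bullet(X)^G=\bigoplus_\sigma \Lambda\,\hat\sigma .
\]

\begin{lemm}
\label{lem:inv}
There is an isomorphism
\[
\rH^2_G(X)\cong \rH_2(\cC_\bullet(X)^G).
\]
Under it, restriction to $\rH^2(V)\cong\rH_2(Y,B)$ is induced by the chain map
\[
q\colon \cC_\bullet(X)^G\to \cC_\bullet(Y,B),\qquad \lambda\hat\sigma\mapsto \lambda\sigma .
\]
\end{lemm}

\begin{proof}
The group $G$ preserves the orientation of $X$, so the identification in (D1) is equivariant. The filtration of $X$ by the skeleta of the dual decomposition gives a spectral sequence
\[
E_1^{i,j}=\rH^j(G,\cC_{4-i}(X))\ \Rightarrow\ \rH^{i+j}_G(X).
\]
Simplices of dimension $3$ and $4$ do not lie in $\pi^{-1}(B)$, so $G$ permutes them freely. Hence $\cC_4(X)$ and $\cC_3(X)$ are induced modules, and $E_1^{i,j}=0$ for $i\le 1$ and $j\ge 1$. It follows that $\rH^2_G(X)=E_2^{2,0}=\rH_2(\cC_\bullet(X)^G)$.

Let $W$ be the union of the cells dual to simplices not in $\pi^{-1}(B)$. The action on $W$ is free, and $W/G$ is the deformation retract of $V$ in (D2). Restricting an invariant cochain to $W$ and descending it to $W/G$ is the map $q$. So the second assertion is the naturality of the spectral sequence for $W\subset X$.
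\end{proof}

The \emph{transfer} (see \cite[Sect.\ III.2]{bredon}) is the chain map
\[
\tau\colon \cC_\bullet(Y)=\cC_\bullet(X)_G\to \cC_\bullet(X)^G
\]
induced by $\sum_{g\in G}g$. It is given by $\tau(\lambda\sigma)=n_\sigma\lambda\,\hat\sigma$. Since $\Lambda$ is divisible, $\tau$ is surjective, with kernel
\[
\cK_\bullet=\bigoplus_\sigma \Lambda[n_\sigma]\,\sigma .
\]
As $n_\sigma=1$ for $\sigma$ not in $B$, we have a commutative diagram of complexes with exact rows:
\begin{equation}
\label{eqn:chains}
\vcenter{\xymatrix@R=18pt{
0\ar[r] & \cK_\bullet\ar[r]\ar[d] & \cC_\bullet(Y)\ar[r]^-{\tau}\ar@{=}[d] & \cC_\bullet(X)^G\ar[r]\ar[d]^{q} & 0\\
0\ar[r] & \cC_\bullet(B)\ar[r] & \cC_\bullet(Y)\ar[r] & \cC_\bullet(Y,B)\ar[r] & 0.
}}
\end{equation}

\begin{lemm}
\label{lem:K}
The map $\rH_1(\cK_\bullet)\to \rH_1(B)$ is injective, with image $R$.
\end{lemm}

\begin{proof}
The vertices in $S$ contribute a subcomplex $\cK_S\subset\cK_\bullet$. It is concentrated in degree $0$, where it is a subgroup of $\rH_0(S)$. Any other simplex $\sigma$ of $B$ has its interior in a unique $C^\circ$, and then $n_\sigma=e_C$. So
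\[
\cK_\bullet/\cK_S=\bigoplus_{C\subset B}\cC_\bullet(C,C\cap S;\Lambda[e_C]),
\]
and the long exact homology sequence gives
\[
\rH_1(\cK_\bullet)=\ker\Big(\bigoplus_{C\subset B}\rH_1(C,C\cap S;\Lambda[e_C])\to \rH_0(S)\Big).
\]
By (D2), the summand for $C$ is $\Hom(\pi_1(C^\circ),\Lambda[e_C])$, which maps isomorphically to $\rH^1(C^\circ)[e_C]$. By (D3), the map to $\rH_0(S)$ is $\pm r$. Its kernel is the group \eqref{eqn:R}.
\end{proof}

\section{Computing the Brauer group}
\label{sect:brauer}

The field $k$ is again arbitrary, algebraically closed of characteristic zero. By Section~\ref{sect:lef}, we may take $k=\bC$ in the proofs of the next two propositions.

\begin{prop}
\label{prop:key}
\begin{itemize}
\item[(i)] The composite of the restriction $\rH^2_G(X)\to \rH^2(V)$ with $\rho$ has image $R$ and divisible kernel.
\item[(ii)] A class $a\in \rH^2(V)$ with $e_C\rho_C(a)=0$ for all $C\subset B$ is the restriction of a class in $\rH^2_G(X)$.
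\end{itemize}
\end{prop}

\begin{proof}
We take homology in \eqref{eqn:chains}. By Lemmas \ref{lem:Y}, \ref{lem:inv} and \ref{lem:K}, we get a commutative diagram with exact rows
\[
\xymatrix@R=18pt{
\rH_2(Y)\ar[r]\ar@{=}[d] & \rH^2_G(X)\ar[r]\ar[d] & R\ar[r]\ar[d] & 0\\
\rH_2(Y)\ar[r] & \rH^2(V)\ar[r]^-{\pm\rho} & \rH_1(B)\ar[r] & 0,
}
\]
in which $\rH_2(Y)$ is divisible and the right vertical map is the inclusion. This gives (i).

In (ii) we have $\rho(a)\in R$. Subtracting the restriction of a class in $\rH^2_G(X)$, we may suppose that $\rho(a)=0$. Then $a$ comes from $\rH_2(Y)$, and hence from $\rH^2_G(X)$.
\end{proof}

\begin{prop}
\label{prop:beta}
Let $\beta\colon G\times G\to\Lambda$ be a $2$-cocycle, and $a$ the image of its class in $\rH^2(V)$. Then $\pm\rho_C(a)$ is the character
\begin{equation}
\label{eqn:comm}
\chi_{\beta,C}\colon D_\xi/I_\xi\to\Lambda,\qquad d\mapsto \beta(t_\xi,d)-\beta(d,t_\xi).
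\end{equation}
\end{prop}

\begin{proof}
The Gysin boundary is restriction to the circle bundle bounding a thin tubular neighborhood of $C^\circ$, followed by integration along the fiber. So the value of $\pm\rho_C(a)$ on a loop $\gamma$ in $C^\circ$ is the value of $a$ on the torus $T\to V$ swept out by the circles over $\gamma$. The pullback of $a$ to $T$ is the pullback of $\beta$ by the monodromy $\pi_1(T)=\Z^2\to G$ of the covering $\pi$.

We compute this monodromy near a point $x\in\overline{\{\xi\}}$ over the base point of $\gamma$. The stabilizer of $x$ is $I_\xi$, so in suitable local coordinates $\pi$ is $(u,v)\mapsto(u,v^{e_C})$. Thus the meridian $m$ of $T$ has monodromy $t_\xi$. A longitude $l$ lifts to a path running alongside the lift of $\gamma$ to $\overline{\{\xi\}}$. So its monodromy is an element $d\in D_\xi$ whose class in $D_\xi/I_\xi$ is the monodromy of $\gamma$. Every $d\in D_\xi$ arises in this way, for some $\gamma$ and $l$.

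The fundamental class of $T$ is represented in the bar complex of $\Z^2$ by $[m|l]-[l|m]$. On this cycle the pullback of $\beta$ takes the value \eqref{eqn:comm}.
\end{proof}

\begin{theo}
\label{thm:main}
Let a finite group $G$ act faithfully on a smooth projective rational surface $X$ over $k$, with quotient $Y$. Then:
\begin{itemize}
\item[(i)] The sequence \eqref{eqn:main}, in which $\Br([X/G])$ is mapped by restriction to $\Br(k(Y))$ followed by the classical residues, is exact.
\item[(ii)] Restriction identifies $\Br([X/G])$ with the group of classes in $\Br(k(Y))$ whose residue along every curve $C\subset Y$ is killed by $e_C$.
\item[(iii)] The image in $\Br([X/G])$ of a class $[\beta]\in\rH^2(G,k^\times)$ has residues $\pm(\chi_{\beta,C})_C$.
\item[(iv)] If $G$ has a fixed point, then $[\beta]\mapsto(\chi_{\beta,C})_C$ is an injection of $\rH^2(G,k^\times)$ into $R=\ker(r)$, with cokernel $\rH^1(G,\Pic(X))$.
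\end{itemize}
\end{theo}

\begin{proof}
A class in $\Br([X/G])$ restricts to $\Br(V)$, so it has no residue along curves outside $B$. By the surjection \eqref{eqn:kummer} and Proposition~\ref{prop:key}\,(i), the residue map on $\Br([X/G])$ has image $R$, and its kernel is a quotient of a divisible group. The kernel is also finite, so it is zero. This proves (i).

By (i), the restriction map in (ii) is injective and lands in the stated group. Conversely, any class in $\Br(k(Y))=\rH^2(k(Y),\Lambda)$ comes from $\rH^2(V)$, when $B$ is large enough. If its residues are killed by the $e_C$, then it comes from $\Br([X/G])$, by Proposition~\ref{prop:key}\,(ii).

Assertion (iii) follows from Proposition~\ref{prop:beta}, and (iv) from (i), (iii) and \eqref{eqn:fixed}.
\end{proof}

\begin{rema}
Assertion (ii) and the injectivity in (i) are \cite[Prop.\ 4.2]{KT}. The rest of (i) is \cite[Cor.\ 4.6]{KT}, where the action is assumed to be in standard form. Assertion (iii) gives in closed form the residues computed by the procedure of \cite[Prop.\ 4.4 and Rem.\ 4.5]{KT}.
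\end{rema}

The group $R$ can be read off from the topology of the branch curve. For $n>1$, let $B_n$ be the union of the curves $C\subset Y$ with $n\mid e_C$, and let $b(n)$ be the first Betti number of $B_n$.

\begin{coro}
\label{cor:betti}
With $\ell$ running over the primes, we have
\[
\Br([X/G])\cong\bigoplus_{\ell}\,\bigoplus_{j\ge 1}\,(\Z/\ell^j\Z)^{b(\ell^j)-b(\ell^{j+1})}.
\]
\end{coro}

\begin{proof}
We compute $R$, and may take $k=\bC$. For any abelian group $M$, the group $\rH_1(B_n,M)$ consists of the elements of
\[
\rH_1(B,M)\subset\bigoplus_{C\subset B}\rH^1(C^\circ,M)
\]
whose components outside $B_n$ vanish. Fix $\ell$, and put $L_0:=\rH_1(B,\Z)$ and $L_j:=\rH_1(B_{\ell^j},\Z)$ for $j\ge1$. As the groups $\rH^1(C^\circ,\Z)$ are free, the $L_j$ form a decreasing chain of saturated sublattices. Choose a basis of $L_0$ containing a basis of each $L_j$.

An $\ell$-primary element $a$ of $\rH_1(B)=L_0\otimes\Lambda$ lies in $R$ if and only if $\ell^ja\in L_{j+1}\otimes\Lambda$ for all $j\ge 0$. This says that the coefficient of every basis vector in $L_j\setminus L_{j+1}$ is killed by $\ell^j$.
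\end{proof}

\section{Examples}
\label{sect:exam}

\subsection{Cyclic groups}
A cyclic group has a fixed point, as we saw in the proof of Lemma~\ref{lem:Y}, and has $\rH^2(G,k^\times)=0$. So $\rH^1(G,\Pic(X))\cong R$. For a prime $\ell$ dividing $|G|$, the curves over $B_\ell$ are those fixed pointwise by the unique subgroup of order $\ell$. Their union is smooth, hence so is its quotient $B_\ell$. The $\ell$-primary part of $R$ therefore consists of the everywhere unramified tuples, and
\[
\rH^1(G,\Pic(X))\cong\bigoplus_{C\subset Y}(\Z/e_C\Z)^{2\mathsf g(C)},
\]
where $\mathsf g$ is the geometric genus. This contains the formulas of \cite{BP} and \cite{shinder} for rational surfaces.

\subsection{An action not in standard form}
We take the example of \cite[Sect.\ 5.4]{KT}. The surface $X\subset\bP^4$ is given by
\[
\sum_{i=0}^4x_i^2=x_0^2+cx_1^2-x_2^2-cx_3^2=0,\qquad c\ne 0,\pm1 .
\]
The group $G$ is dihedral of order $8$, generated by the sign change $\iota$ of $x_0$ and by
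\[
s\colon (x_0:\dots:x_4)\mapsto(-x_2:-x_3:-x_0:-x_1:x_4).
\]
The central involution $z$ changes the signs of $x_0$ and $x_2$. It fixes only the four points
\[
P_\pm=(0:1:0:-1:\pm\sqrt{-2}),\qquad Q_\pm=(0:1:0:1:\pm\sqrt{-2}).
\]
The points $P_\pm$ are fixed by $G$, while $s$ exchanges $Q_+$ and $Q_-$.

There are two orbits of curves with nontrivial inertia, which has order $2$ in each case. One is represented by the genus $1$ curve $E=\{x_0=0\}$, which is fixed by $\iota$ and contains all four points. The other is represented by the conic $F=\{x_0+x_2=x_1+x_3=0\}$, which is fixed by $s$ and contains $P_\pm$ but not $Q_\pm$. Any two distinct noncentral involutions generate a subgroup containing $z$, so the curves in these orbits meet at no other points.

Thus $B_2$ has two rational components, $\pi(E)$ and $\pi(F)$. They meet at $\pi(P_+)$ and $\pi(P_-)$, and $\pi(E)$ has two branches at $\pi(Q_+)=\pi(Q_-)$. So $b(2)=2$. As $\rH^2(G,k^\times)\cong\Z/2\Z$, we find
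\[
\Br([X/G])\cong(\Z/2\Z)^2,\qquad \rH^1(G,\Pic(X))\cong\Z/2\Z.
\]
This agrees with \cite{KT}, where the four points are first blown up.

\section{Comparison with earlier proofs}
\label{sect:comp}

The proof in \cite{KT} passes through the function field. It uses the injectivity of $\Br([X/G])\to\Br(k(Y))$ from \cite{AMe}, and takes from \cite{KTbs} a purity theorem for stacks and a comparison of residues on the stack with classical residues. It then resolves the singularities of $Y$, applies the Artin--Mumford sequence \cite{AM} to the resolution, and follows residues along the exceptional curves. Standard form ensures that these form chains. Here the diagram \eqref{eqn:chains} replaces all of these steps. Its lower row plays the part of the Artin--Mumford sequence, whose proof also rests on duality and simple connectedness.

The closest precedent for our method is the work of Shinder \cite{shinder}, who introduced equivariant cohomology into the problem and also used the vanishing of $\rH_1(Y,\Z)$. He compares $\rH^*_G(X,\Z)$ with the \emph{cohomology} of $Y$, by pullback. Isolated fixed points then contribute, and are handled through the lens spaces around the singular points of $Y$. We compare with the \emph{homology} of $Y$, by transfer. The stabilizers of points over $S$ then enter only through the subgroup $\cK_S$ of $\rH_0(S)$, which has no effect on the kernel in Lemma~\ref{lem:K}. This is why no hypothesis on stabilizers and no local analysis of singularities is needed.

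Chains and cochains weighted by the orders of stabilizers have been studied for general orbifolds, see \cite{TY} and \cite{WWY}. The commutator pairing in \eqref{eqn:comm} is classical; its relation to residues underlies Bogomolov's computation of unramified Brauer groups of linear quotients \cite{bog}.

\end{document}
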